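\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbk}{\Bbbk}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
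\newcommand{\cN}{\mathcal N}
\newcommand{\sT}{\mathscr T}
\newcommand{\sD}{\mathscr D}
\newcommand{\sM}{\mathscr M}
\newcommand{\sC}{\mathscr C}
\newcommand{\bfm}{\mathbf m}
\newcommand{\ub}{{\underline\beta}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\CA}{\mathit{CA}}
\newcommand{\KLR}{\mathrm{KLR}}
\newcommand{\Sch}{\mathrm{Sch}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\KP}{KP}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Pol}{Pol}

\title{Polyhereditary quiver Schur algebras via covering quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all quivers and dimension vectors for which the quiver Schur algebra $A(\alpha)$ is polynomial quasihereditary.
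Over any field, this happens if and only if $A(\alpha)$ has finite global dimension, and if and only if the quiver has finitely many nilpotent representations of dimension $\alpha$.
In that case the heredity chain can be adapted to any convex order, and all semicuspidal quotients are polynomial quasihereditary.
In particular, the stratification found by Maksimau and Minets for the cyclic quiver of length $2$ exists for cyclic quivers of every length and for every convex order.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A convex order on the positive roots of an affine Lie algebra determines a PBW basis of the quantum group.
It also determines a chain of ideals in each KLR algebra $R(\alpha)$, whose subquotients are governed by the \emph{semicuspidal} algebras.
This chain is a stratification in the sense of \cite{Kle}.
That was proved by McNamara \cite{McN1} in characteristic $0$, by Kleshchev and Muth \cite{KM} in large characteristic, and by Murata \cite{Mur1} over any field.
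The strata of real roots are polynomial algebras, but the imaginary strata are not.
One would therefore like to enlarge $R(\alpha)$ to a \emph{polyhereditary} (polynomial quasihereditary) algebra without losing the PBW chain.

The natural candidate is the quiver Schur algebra $A(\alpha)$ of Stroppel and Webster \cite{SW}.
For the cyclic quiver of length $2$, Maksimau and Minets \cite{MM} showed that $A(\alpha)$ has a polyheredity chain refining the PBW chain, and that its semicuspidal quotients are polyhereditary.
They glue categories of sheaves along a stratification of the stack of Kronecker modules, and they show that already for three vertices the PBW chain need not arise in this way \cite[\S 5.4]{MM}.
For longer cycles they obtain only the chain given by closures of nilpotent orbits, which is incompatible with the PBW chain even in length $2$ \cite[\S 4.7]{MM}.
In this paper we settle the question for all quivers, dimension vectors, convex orders and fields.

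\subsection*{Weighted KLR algebras}
We work with Webster's weighted KLR algebra $W(\alpha)$, attached to a quiver $\Gamma$ with a positive weight on each arrow \cite{Web}.
Its idempotents are the chambers of a real hyperplane arrangement, and we filter it by the distance from a chamber to a fixed point.
The subquotients of this filtration are governed by ordinary KLR algebras of a \emph{covering quiver} $\tG$.
When the fixed point is far away in the direction of a stability parameter $\theta$, the semicuspidal algebra $C^\theta(\alpha)$ is the quotient by one of the terms of the filtration.

\begin{thmintro}[Theorem~\ref{thm:weighted}]\label{thm:A}
Suppose that the Tits form of $\tG$ is positive on every nonzero dimension vector whose image is $\leq\alpha$.
Then every semicuspidal quotient $C^\theta(\alpha)$ is polyhereditary, and $W(\alpha)$ is polyhereditary compatibly with every convex preorder.
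\end{thmintro}

For a cyclic quiver, $\tG$ is a disjoint union of infinite linear quivers, so the hypothesis always holds.

\subsection*{Quiver Schur algebras of arbitrary quivers}
We write $A(\alpha)$ for the nilpotent quiver Schur algebra.
The standard and seminilpotent versions are nilpotent quiver Schur algebras for other orientations \cite[\S 2.4]{MM}, so they are covered too.
Our main result is the following.

\begin{thmintro}[Theorems~\ref{thm:Schur} and~\ref{thm:converse}]\label{thm:B}
Let $\Gamma$ be a finite quiver, possibly with loops, and let $\alpha$ be a dimension vector.
Over any field, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ has finitely many nilpotent representations of dimension $\alpha$, up to isomorphism;
\item $A(\alpha)$ is polyhereditary compatibly with every convex preorder;
\item $A(\alpha)$ is polyhereditary;
\item $A(\alpha)$ has finite global dimension.
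\end{enumerate}
When they hold, every semicuspidal quotient of $A(\alpha)$ is polyhereditary.
\end{thmintro}

We deduce (1)$\Rightarrow$(2) from Theorem~\ref{thm:A}, by proving that $A(\alpha)$ is Morita equivalent to $W(\alpha)$ whenever (1) holds.
The implication (4)$\Rightarrow$(1) is geometric and uses hyperbolic localization.
It follows that a connected quiver has all of its quiver Schur algebras polyhereditary precisely when it is Dynkin or an oriented cycle.
For cycles we obtain:

\begin{thmintro}[Theorem~\ref{thm:cyclic}]\label{thm:C}
Let $\Gamma$ be the cyclic quiver of length $\ell\geq2$, and fix any convex order and any field.
Then $A(\alpha)$ has a polyheredity chain whose truncation to $R(\alpha)$ refines the PBW chain.
The imaginary semicuspidal algebra $\CA(n\delta)$ is polyhereditary, with layers labelled by $\ell$-multipartitions of $n$, and the semicuspidal algebra of $R(n\delta)$ is an idempotent truncation of it.
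\end{thmintro}

For $\ell=2$, the paper \cite{MM} also describes $\CA(n\delta)$ diagrammatically.
We do not extend that description here.

\subsection*{Related work}
Kato \cite{Kat1} and McNamara \cite{McN2} deduce polyheredity of an extension algebra from finiteness of orbits, under further hypotheses on the sheaves and for the closure order.
For cycles, the Morita equivalence between $A(\alpha)$ and $W(\alpha)$ is due to Webster \cite[Th.~A]{Web}.
Cellular bases of weighted KLRW algebras of affine type $A$, adapted to the cyclotomic quotient, appear in \cite{Bow,MT}.
Our filtration by distance is modelled on the stratifications of Hesselink and Kirwan \cite{Hes,Kir}, and the use of linear programming on chambers goes back to \cite{BLPW}.
For ordinary KLR algebras we rely on the reflection functors of \cite{Mur2,KKOP} and on a special case of \cite{Mur1}; both are stated in Theorem~\ref{thm:reflection}.

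\subsection*{Organisation}
Section~\ref{sec:prereq} fixes notation and proves a gluing lemma for polyhereditary algebras.
Section~\ref{sec:weighted} describes weighted KLR algebras by chambers and establishes a Mackey formula.
Theorem~\ref{thm:A} is proved in Section~\ref{sec:strat}, Theorem~\ref{thm:B} in Section~\ref{sec:Schur}, and Theorem~\ref{thm:C} in Section~\ref{sec:cyclic}.

\section{Prerequisites}\label{sec:prereq}

Algebras and sheaves have coefficients in an arbitrary field $\bbk$.
Varieties and quiver representations are complex.

\subsection{Quiver Schur algebras}
Let $\Gamma=(I,H)$ be a finite quiver with source and target maps $s,t$.
For a dimension vector $\alpha=\sum_in_i\alpha_i$ put $|\alpha|=\sum_i n_i$, and compare dimension vectors coefficientwise.
Fix an $I$-graded vector space $V$ of dimension $\alpha$.
The group $G=\prod_iGL(V_i)$ acts on $E=\bigoplus_h\Hom(V_{s(h)},V_{t(h)})$ and on the closed subset $\cN=\cN_\alpha$ of nilpotent representations.
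We use the symmetric bilinear form with
\[
(\alpha,\alpha)=2(\dim G-\dim E).
\]
A \emph{root} is the dimension vector of an indecomposable representation.

For a composition $\ub=(\beta^1,\dots,\beta^r)$ of $\alpha$, let $\widetilde F_\ub$ be the variety of pairs $(x,V^\bullet)$, where $0=V^0\subset\dots\subset V^r=V$ is a graded flag of type $\ub$ and $x\in E$ satisfies $xV^j\subset V^{j-1}$.
The \emph{flag sheaf} $\cL_\ub$ is the direct image of $\bbk[\dim\widetilde F_\ub]$ in $E$.
The \emph{quiver Schur algebra} is
\[
A(\alpha)=\Ext^*_G(\cL,\cL),\qquad \cL=\bigoplus\nolimits_\ub\cL_\ub,
\]
and $1_\ub$ denotes the projection to $\cL_\ub$.
Let $\theta$ be a real linear form with $\theta(\alpha)=0$.
The \emph{semicuspidal algebra} $\CA^\theta(\alpha)$ is the quotient of $A(\alpha)$ by all $1_\ub$ such that $\theta(\beta^1+\dots+\beta^j)>0$ for some $j$.

\subsection{Convex preorders}
\begin{defn}\label{def:convex}
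Let $\Phi$ be a set of nonzero dimension vectors $\leq\alpha$.
A \emph{convex preorder} on $\Phi$ is an ordered partition $\Phi=\Phi_1\sqcup\dots\sqcup\Phi_m$, together with linear forms $\theta_1,\dots,\theta_m$ such that $\theta_j$ is positive on $\Phi_k$ for $k<j$, zero on $\Phi_j$, and negative on $\Phi_k$ for $k>j$.
Unless we say otherwise, $\Phi$ is the set of roots $\leq\alpha$.
\end{defn}

This is the notion of \cite{TW}, restricted to a finite set.
Any slope function $\theta/|\cdot|$ gives a convex preorder.
So does any convex order on an affine root system in the sense of \cite{McN1,KM}.
Indeed, by \cite[Th.~3.2]{McN1} the cuts just before and just after $\Phi_j$ are realized by linear forms, and a convex combination of the two vanishes on the ray containing $\Phi_j$.

Let $\KP(\alpha)$ be the set of tuples $\pi=(\pi^1,\dots,\pi^m)$ with sum $\alpha$ and $\pi^j\in\bbZ_{\geq0}\Phi_j$.
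Choose a total order on it such that $\pi\prec\sigma$ whenever $(|\pi^1|,\dots,|\pi^m|)$ is lexicographically greater than $(|\sigma^1|,\dots,|\sigma^m|)$.
Let $e_\pi\in A(\alpha)$ be the sum of the $1_\ub$ over all concatenations of compositions of $\pi^1,\dots,\pi^m$.
The idempotents $e_\sigma$ with $\sigma\preceq\pi$, resp.\ $\sigma\prec\pi$, generate ideals $J_{\preceq\pi}$, resp.\ $J_{\prec\pi}$.

\subsection{Polyheredity}
All our algebras are graded, and finite over a positively graded polynomial algebra acting centrally.
Modules and Morita equivalences are graded, and idempotents have degree $0$.
We write $A$-mod for the category of finitely generated modules, and $\add M$ for the summands of finite sums of shifts of $M$.

An ideal $AeA$ is a \emph{polyheredity ideal} if $B=eAe$ is a positively graded polynomial algebra, $Ae$ and $eA$ are free of finite rank over $B$, and $Ae\otimes_BeA\to AeA$ is bijective.
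This is a reformulation of the definition in \cite{Kle} and \cite[\S 3.4]{MM}.
The algebra $A$ is \emph{polyhereditary} if it has a finite chain of ideals from $0$ to $A$ in which every subquotient is a polyheredity ideal of the corresponding quotient algebra.
We call these subquotients \emph{layers}.
Each has a polynomial algebra $B$ and a standard module $Ae$, and layers are in bijection with simple modules up to shift.
Polyheredity is preserved by Morita equivalences and by tensor products, where the layers are pairs of layers.
It implies finite global dimension \cite[Cor.~5.25]{Kle}.

Put $\Lambda_n=\bbk[x_1,\dots,x_n]^{\fS_n}$, with $\deg x_a=2$.
For a multiset $\bfm$ with multiplicities $m_\rho$, put $\Lambda_\bfm=\bigotimes_\rho\Lambda_{m_\rho}$.

\begin{defn}\label{def:compatible}
The algebra $A(\alpha)$ is polyhereditary \emph{compatibly} with a convex preorder if it has a polyheredity chain containing all the $J_{\preceq\pi}$, and each $e_\pi(A(\alpha)/J_{\prec\pi})e_\pi$ is Morita equivalent to $\bigotimes_j\CA^{\theta_j}(\pi^j)$.
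\end{defn}

\subsection{A gluing lemma}
We call a surjection of algebras $A\to C$ \emph{homological} if $\Ext_A^{>0}(C,L)=0$ for all simple $C$-modules $L$.
By considering the minimal resolution, one sees that this holds if and only if $C$ has a projective resolution $P_\bullet$ over $A$ with $C\otimes_AP_r=0$ for $r>0$.
In that case $\Tor^A_{>0}(C,C)=0$, and $\Ext_A^*=\Ext_C^*$ on $C$-modules.
Tensor products of homological surjections are homological.

\begin{lem}\label{lem:gluing}
Let $A$ be an algebra with an anti-involution $*$.
For $1\leq j\leq r$, let $e_j=e_j^*$ be an idempotent, $A_j\subset e_jAe_j$ a $*$-stable unital subalgebra, and $C_j$ the quotient of $A_j$ by some $*$-fixed idempotents.
Put $\Delta_j=Ae_j\otimes_{A_j}C_j$ and $J_j=\sum_{i\leq j}Ae_iA$.
Assume that:
\begin{enumerate}[label=(\alph*)]
\item $Ae_j$ is a finitely generated projective right $A_j$-module;
\item $e_i\Delta_j=0$ for $i<j$, and the natural map $C_j\to e_j\Delta_j$ is bijective;
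\item for each simple $A$-module $L$, some $e_jL$ is a nonzero $C_j$-module;
\item $A_j\to C_j$ is homological and $C_j$ is polyhereditary.
\end{enumerate}
Then $J_r=A$, $(A/J_{j-1})e_j=\Delta_j$, $e_j(A/J_{j-1})e_j=C_j$, and $A\to A/J_j$ is homological.
The chain $J_\bullet$ refines to a polyheredity chain.
Its layers between $J_{j-1}$ and $J_j$ correspond to the layers of $C_j$, have the same polynomial algebras, and their standard modules are obtained by applying $Ae_j\otimes_{A_j}-$.
\end{lem}

\begin{proof}
By (c), each simple module $L$ is a quotient of a shift of some $\Delta_l$ with $e_lL\neq0$.
Hence $J_r=A$.
If $J_{j-1}L=0$ then $l\geq j$, so by (b) the idempotents generating $\ker(A_j\to C_j)$ kill $L$.
An idempotent which kills all simple modules is zero, so these idempotents lie in $J_{j-1}$.
Since $J_{j-1}\Delta_j=0$, we get $(A/J_{j-1})e_j=\Delta_j$ and $e_j(A/J_{j-1})e_j=C_j$.

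Put $\Delta_i^*=C_i\otimes_{A_i}e_iA$.
By (a), $\Tor^A_*(\Delta_i^*,M)=\Tor_*^{A_i}(C_i,e_iM)$.
Using (b) and (d), and applying $*$ when $i>j$, we find
\begin{equation}\label{eq:Tor}
\Tor^A_p(\Delta_i^*,\Delta_j)=0\quad\text{unless $i=j$ and $p=0$.}
\end{equation}

We claim that the surjections $\mu_j:\Delta_j\otimes_{C_j}\Delta_j^*\to J_j/J_{j-1}$ are bijective.
Note that the source of $\mu_j$ lies in $\add\Delta_j$ by (a).
Suppose that $j$ is maximal with $K=\ker\mu_j\neq0$, and let $l$ be minimal with $e_lK\neq0$.
Then $l>j$ by (b).
Setting $T=\Delta_l^*$ and using \eqref{eq:Tor}, we have
\[
0\neq e_lK=T\otimes_AK\simeq\Tor_1^A(T,J_j/J_{j-1}).
\]
The last group lies in an exact sequence between $\Tor_1^A(T,J_j)=\Tor_2^A(T,A/J_j)$ and $T\otimes_AJ_{j-1}$.
The former vanishes by \eqref{eq:Tor} and the maximality of $j$.
The latter vanishes because $Te_i=0$ for $i<j$.
This contradiction proves the claim.

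Thus $J_j$ is filtered by modules in $\add\Delta_i$, $i\leq j$.
For an $A/J_j$-module $L$ and $i\leq j$ we have $\Ext_A^*(\Delta_i,L)=\Ext^*_{A_i}(C_i,e_iL)=0$.
So $\Ext_A^*(J_j,L)=0$, and $A\to A/J_j$ is homological.

Finally, write $\bar A=A/J_{j-1}$, $e=e_j$, $C=C_j$.
We know that $\bar Ae$ and $e\bar A$ are finitely generated projective over $C=e\bar Ae$, and that $\bar Ae\otimes_Ce\bar A\simeq\bar Ae\bar A$.
Let $C\epsilon C$ be a polyheredity ideal of $C$, and $B=\epsilon C\epsilon$.
Then $\bar A\epsilon=\bar Ae\otimes_CC\epsilon$ is finitely generated projective over $B$, hence free, and so is $\epsilon\bar A$.
By flatness,
\[
\bar A\epsilon\otimes_B\epsilon\bar A=\bar Ae\otimes_CC\epsilon C\otimes_Ce\bar A\longrightarrow\bar A
\]
is injective.
So $\bar A\epsilon\bar A$ is a polyheredity ideal.
The quotients $\bar A/\bar A\epsilon\bar A$ and $C/C\epsilon C$ inherit the properties just listed, and we conclude by induction.
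\end{proof}

\section{Weighted KLR algebras}\label{sec:weighted}

\subsection{Chambers}
Fix a weighting $\kappa:H\to\bbR_{>0}$.
Let $\Omega$ be a homogeneous basis of $V$.
We call its elements \emph{strands}, write $i(a)\in I$ for the colour of $a\in\Omega$, and put $\wt\Omega'=\sum_{a\in\Omega'}\alpha_{i(a)}$ for $\Omega'\subset\Omega$.
Let $\fS$ be the group of colour-preserving permutations of $\Omega$, and $\Pol=\bbk[x_a:a\in\Omega]$.
For $a\neq b$, consider the following \emph{walls} in $\bbR^\Omega$:
\begin{itemize}
\item the \emph{mirror wall} $\gamma_a=\gamma_b$, if $i(a)=i(b)$;
\item the \emph{arrow wall} $\gamma_b-\gamma_a=\kappa_h$, for each arrow $h:i(a)\to i(b)$.
\end{itemize}
A \emph{chamber} is a connected component of the complement of the walls.

The \emph{weighted KLR algebra} $W(\alpha)=W_\Gamma(\alpha)$ is the algebra of operators on $\bigoplus_\fc\Pol$, with one summand for each chamber $\fc$, generated by:
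\begin{itemize}
\item the projections $1_\fc$ and the multiplications by $x_a$, of degrees $0$ and $2$;
\item the elements $w\in\fS$, permuting both chambers and variables, of degree $0$;
\item for adjacent chambers $\fd,\fc$, a \emph{crossing} from the summand $\fd$ to the summand $\fc$.
\end{itemize}
Crossing a mirror wall from the side $\gamma_a>\gamma_b$ is the Demazure operator $(x_a-x_b)^{-1}(1-s_{ab})$, of degree $-2$.
Crossing an arrow wall given by $d$ arrows has degree $d$.
It is multiplication by $(x_b-x_a)^d$ if $\gamma_b-\gamma_a$ increases, and the identity otherwise.

Up to Morita equivalence, this is the algebra of \cite{Web} in its faithful polynomial representation \cite[Prop.~2.7]{Web}.
Points of $\bbR^\Omega$ are loadings with named strands, and paths are diagrams.
Reflection of diagrams gives an anti-involution $*$ which fixes $1_\fc$ and $x_a$, inverts $w$, and reverses crossings.

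A gallery of chambers is \emph{minimal} if it crosses no wall twice.
Write $\psi(\fc,\fd)$ for the product of crossings along a minimal gallery from $\fd$ to $\fc$.
A chamber $\fc\ni\gamma$ defines a Borel subgroup $B_\fc\subset G$, whose Lie algebra is spanned by the matrix units $a\mapsto b$ with $\gamma_b\geq\gamma_a$.
It also defines the subspace $E_\fc\subset E$ spanned by the matrix units $a\mapsto b$ of the arrows $h$ with $\gamma_b-\gamma_a>\kappa_h$.
Let $\cL_\fc$ be the direct image in $E$ of the constant perverse sheaf on $G\times^{B_\fc}E_\fc$.

\begin{thm}[{\cite[Th.~2.8, Th.~B]{Web}}]\label{thm:Webster}
\begin{enumerate}
\item For any choice of minimal galleries, the elements $w^{-1}\psi(w\fc,\fd)$, $w\in\fS$, form a basis of the right $\Pol$-module $1_\fc W(\alpha)1_\fd$.
\item For integral $\kappa$, we have $W(\alpha)\simeq\Ext^*_G(\bigoplus_\fc\cL_\fc,\bigoplus_\fc\cL_\fc)$, with $1_\fc$ projecting to $\cL_\fc$.
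\end{enumerate}
\end{thm}

\subsection{Mackey formula}
We need two families of subalgebras.
In each case we select some of the walls, which we call \emph{inner}, and a chamber $U$ of the arrangement formed by the remaining walls.

\emph{Parabolic subalgebras.}
For a tuple $\pi=(\pi^1,\dots,\pi^m)$ with sum $\alpha$, fix a partition $\Omega=\bigsqcup_j\Omega^\pi_j$ with $\wt\Omega^\pi_j=\pi^j$.
A wall is inner if its two strands lie in the same part.
The region $U_\pi$ contains the points with $\gamma_a\gg\gamma_b$ for all $a\in\Omega^\pi_j$, $b\in\Omega^\pi_k$, $j<k$.
The inner walls are the walls of $W_\pi=\bigotimes_jW(\pi^j)$.

\emph{Local subalgebras.}
The \emph{covering quiver} $\tG$ has vertex set $I\times\bbR$, and an arrow $(s(h),u)\to(t(h),u+\kappa_h)$ of weight $\kappa_h$ for each $h\in H$, $u\in\bbR$.
Its dimension vectors are always finitely supported.
For $\eta\in\bbR^\Omega$, recolour each strand $a$ by $(i(a),\eta_a)$.
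This gives a dimension vector $\tilde\alpha_\eta$ of $\tG$, and identifies $\bbR^\Omega/\fS$ with the set of dimension vectors lying over $\alpha$.
A wall is inner if it passes through $\eta$, and $U_\eta$ is the region containing $\eta$.
The inner walls are the walls of $W_\eta=W_{\tG}(\tilde\alpha_\eta)$.
Note that $\fc\subset U_\eta$ if and only if $\eta\in\bar\fc$.

Let $W'$ be $W_\pi$ or $W_\eta$, with permutation group $\fS'\subset\fS$ and region $U$.
Put $e=\sum_{\fc\subset U}1_\fc$; we denote it by $e_\pi$ or $e_\eta$ accordingly.
The region $U$ is $\fS'$-stable and meets every chamber of $W'$.
So the chambers of $W'$ correspond to the chambers in $U$, and this correspondence preserves the set of walls separating two chambers.
Comparing generators, we obtain a $*$-stable subalgebra $W'\subset eW(\alpha)e$.
For any chamber $\fc$, let $\pr(\fc)$ be the chamber in $U$ lying on the same side of every inner wall as $\fc$.

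\begin{lem}\label{lem:Mackey}
Put $b_v=v^{-1}\psi(v\fc,\pr(v\fc))$.
Multiplication by the $b_v$ gives an isomorphism of right $W'$-modules
\[
\bigoplus_{v\in\fS'\backslash\fS}1_{\pr(v\fc)}W'\xrightarrow{\ \sim\ }1_\fc W(\alpha)e.
\]
In particular, $W(\alpha)e$ is finitely generated projective over $W'$, and for any $W'$-module $M$,
\begin{equation}\label{eq:Mackey}
1_\fc\bigl(W(\alpha)e\otimes_{W'}M\bigr)\simeq\bigoplus_{v\in\fS'\backslash\fS}1_{\pr(v\fc)}M.
\end{equation}
\end{lem}

\begin{proof}
Let $\fd\subset U$ and $u\in\fS'$.
A minimal gallery from $\fd$ to $\pr(uv\fc)=u\pr(v\fc)$ crosses only inner walls.
A minimal gallery from there to $uv\fc$ crosses none, so the concatenation is minimal.
For the second gallery we may take the $u$-translate of the one defining $b_v$.
Then
\[
(uv)^{-1}\psi(uv\fc,\fd)=b_v\cdot u^{-1}\psi(u\pr(v\fc),\fd).
\]
Now apply Theorem~\ref{thm:Webster}(1) to both $W(\alpha)$ and $W'$.
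\end{proof}

\subsection{Semicuspidal quotients}
Let $\theta(\alpha)=0$.
A chamber is \emph{noncuspidal} if one of its $\fS$-translates lies in some $U_{(\beta,\alpha-\beta)}$ with $\theta(\beta)>0$.
Let $C^\theta(\alpha)$ be the quotient of $W(\alpha)$ by the idempotents of noncuspidal chambers; this is the steadied quotient of \cite{Web}.
For $\gamma\in\bbR^\Omega$, put $\langle\theta,\gamma\rangle=\sum_a\theta(\alpha_{i(a)})\gamma_a$.

\begin{lem}\label{lem:unbounded}
A chamber is noncuspidal if and only if $\langle\theta,-\rangle$ is unbounded above on it.
\end{lem}

\begin{proof}
A chamber in $U_{(\beta,\alpha-\beta)}$ is stable under raising all strands of the first part by the same amount.
This proves one implication.
If $\langle\theta,-\rangle$ is unbounded above on the polyhedron $\fc$, then $\fc$ contains a ray $\gamma+\bbR_{\geq0}v$ with $\langle\theta,v\rangle>0$.
Put $\Omega_u=\{a:v_a>u\}$.
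As $\theta(\alpha)=0$, we have $\langle\theta,v\rangle=\int_\bbR\theta(\wt\Omega_u)\,du$, so $\theta(\wt\Omega_u)>0$ for some $u$.
Far along the ray, the strands of $\Omega_u$ lie far above all the others.
\end{proof}

We call $\beta$ a \emph{prefix} of a $W(\alpha)$-module $M$ if $M_\beta=e_{(\beta,\alpha-\beta)}M$ is nonzero.
Thus $M$ is a $C^\theta(\alpha)$-module exactly when $\theta\leq0$ on its prefixes.
The prefixes of $M_\beta$ over $W(\beta)$ are prefixes of $M$.
If $\beta'$ is a prefix of $M_\beta$ over $W(\alpha-\beta)$, then $\beta+\beta'$ is a prefix of $M$.
By \eqref{eq:Mackey}, each prefix of a module induced from $W_\pi$ is a sum of prefixes over the factors $W(\pi^j)$.

\begin{prop}\label{prop:convex}
Let $\Phi$ be any set with a convex preorder as in Definition~\ref{def:convex}.
Assume that
\begin{equation}\label{eq:F}
\text{if $\beta\leq\alpha$ and $C^\theta(\beta)\neq0$, then $\beta$ is a sum of elements of $\Phi\cap\ker\theta$.}
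\end{equation}
Then the data $e_\pi$, $W_\pi$ and $C_\pi=\bigotimes_jC^{\theta_j}(\pi^j)$, for $\pi\in\KP(\alpha)$, satisfy conditions \textup{(a), (b), (c)} of Lemma~\ref{lem:gluing}.
\end{prop}

\begin{proof}
Condition (a) is Lemma~\ref{lem:Mackey}.
Let $N_j$ be the monoid generated by $\Phi_j\cup\dots\cup\Phi_m$, so that $N_{m+1}=0$.
We first prove the following for a nonzero $W(\beta)$-module $M$, $\beta\leq\alpha$:
\begin{itemize}
\item[($\dagger$)] if $\theta_j\leq0$, resp.\ $\theta_j<0$, on all nonzero prefixes of $M$, then all prefixes lie in $N_j$, resp.\ $N_{j+1}$.
\end{itemize}
We use induction on $|\beta|$.
For a prefix $\beta'\neq\beta$, apply the induction hypothesis to $M_{\beta'}$.
To treat $\beta$ itself, choose a nonzero prefix $\beta'$ of maximal slope $\mu=\theta_j(\beta')/|\beta'|$.
Over $W(\beta')$, the module $M_{\beta'}$ is semicuspidal for $\theta_j-\mu|\cdot|$.
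By \eqref{eq:F}, $\beta'$ is a sum of elements of $\Phi$ of slope $\mu$.
Over $W(\beta-\beta')$, all its nonzero prefixes have slope $\leq\mu$, so the induction hypothesis applies to $\beta-\beta'$.
This proves ($\dagger$).

For (c), let $L$ be simple.
By \eqref{eq:F} for $\theta=0$, its prefixes lie in $N_1$.
Choose a prefix $\pi^1\in\ker\theta_1$, possibly zero, with $|\pi^1|$ maximal.
Then $L_{\pi^1}$ is a $C^{\theta_1}(\pi^1)$-module, so $\pi^1\in\bbZ_{\geq0}\Phi_1$.
Over $W(\alpha-\pi^1)$, its nonzero prefixes have $\theta_1<0$, so they lie in $N_2$.
Continuing with $\theta_2,\dots,\theta_m$ and using $N_{m+1}=0$, we obtain $\pi\in\KP(\alpha)$ such that $e_\pi L$ is a nonzero $C_\pi$-module.

For (b), let $\pi\preceq\sigma$ and $\fc\subset U_\pi$.
Consider a nonzero summand $1_{\pr(v\fc)}C_\sigma$ of $1_\fc\Delta_\sigma$ in \eqref{eq:Mackey}.
The matrix $\nu_{jk}=\wt(\Omega_j^\pi\cap v^{-1}\Omega^\sigma_k)$ has row sums $\pi^j$ and column sums $\sigma^k$.
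Each $\nu_{1k}+\dots+\nu_{jk}$ is a prefix of $C^{\theta_k}(\sigma^k)$, so it lies in $N_k$ by ($\dagger$).
Suppose that the first $j-1$ rows and columns vanish off the diagonal.
Then $\pi^j=\sum_{k\geq j}\nu_{jk}$ with $\nu_{jk}\in N_k$.
Applying $\theta_j$ gives $\nu_{jk}=0$ for $k>j$, so $\pi^j=\nu_{jj}\leq\sigma^j$.
On the other hand $|\pi^j|\geq|\sigma^j|$, because $\pi\preceq\sigma$ and the earlier entries agree.
Hence the $j$-th row and column vanish off the diagonal as well.
By induction $\nu$ is diagonal, that is, $\pi=\sigma$ and $v$ is the trivial coset.
\end{proof}

\section{Stratification of weighted KLR algebras}\label{sec:strat}

\subsection{Definite dimension vectors}
\begin{defn}
A dimension vector $\alpha$ is \emph{definite} if $(\beta,\beta)>0$ for all $0\neq\beta\leq\alpha$.
It is \emph{$\kappa$-definite} if all dimension vectors of $\tG$ lying over $\alpha$ are definite.
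\end{defn}

Both properties pass to smaller dimension vectors.
The support of a definite vector is a forest, since the sum of the vertices on a cycle has $(\beta,\beta)\leq0$.
It need not be Dynkin.
By Kac's theorem \cite{Kac}, the roots below a definite vector are real, and each is the dimension of a unique indecomposable representation.

On a forest we can write $\kappa_h=u_{t(h)}-u_{s(h)}$, and a translation of $\bbR^\Omega$ makes all walls pass through $0$.
A word in $I$ of weight $\alpha$ then determines a chamber up to $\fS$, by listing the coordinates in decreasing order.
This identifies $W(\alpha)$ with the KLR algebra $R(\alpha)$ up to Morita equivalence \cite[Cor.~2.16]{Web}, compatibly with prefixes and with the induction product $\circ$.

Let ${}_iR(\beta)$, resp.\ $R_i(\beta)$, be the quotient of $R(\beta)$ by the idempotents of words beginning, resp.\ ending, with $i$.
We use the following known results, valid over any field.

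\begin{thm}\label{thm:reflection}
Let $i$ be a vertex of a finite quiver without loops.
\begin{enumerate}
\item There is an equivalence between $\bigoplus_\beta R_i(\beta)$\textup{-mod} and $\bigoplus_\beta{}_iR(\beta)$\textup{-mod} which commutes with grading shifts and with $\circ$, and sends weight $\beta$ to weight $s_i\beta=\beta-(\beta,\alpha_i)\alpha_i$.
\item The surjections $R(\beta)\to R_i(\beta)$ and $R(\beta)\to{}_iR(\beta)$ are homological.
\end{enumerate}
\end{thm}

The equivalence in (1) is the reflection functor of \cite{Mur2}; see also \cite{KKOP}, and \cite{Kat2} in characteristic $0$.
Part (2) follows from the case $w=s_i$ of \cite[Th.~1.1]{Mur1} and its mirror image.
By that theorem each of the two quotients is the top stratum of a stratification of $R(\beta)$.
Its projective modules therefore have resolutions whose higher terms are projective covers of simple modules from lower strata.

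\begin{prop}\label{prop:forest}
Let $\alpha$ be definite and $\theta(\alpha)=0$.
Then $W(\alpha)\to C^\theta(\alpha)$ is homological, and $C^\theta(\alpha)$ is polyhereditary.
It has one layer for each multiset $\bfm$ of roots in $\ker\theta$ with sum $\alpha$, and the polynomial algebra of this layer is $\Lambda_\bfm$.
\end{prop}

\begin{proof}
We replace $\Gamma$ by the support of $\alpha$ and use induction on $|\alpha|$.
If $\alpha=n\alpha_i$, then $C^\theta(\alpha)=W(\alpha)$ is Morita equivalent to the nilHecke algebra, hence to $\Lambda_n$.
Otherwise choose $i$ with $(\alpha,\alpha_i)>0$, which exists since $(\alpha,\alpha)>0$.

\emph{Case 1: $\theta(\alpha_i)\neq0$.}
Let $\sC^\theta$ be $\bigoplus_\beta{}_iR(\beta)$-mod if $\theta(\alpha_i)>0$, and $\bigoplus_\beta R_i(\beta)$-mod if $\theta(\alpha_i)<0$.
It contains $C^\theta(\alpha)$-mod.
We claim that a simple $L\in\sC^\theta$ of weight $\alpha$ fails to be semicuspidal if and only if it is a quotient of some $M\circ N$ with $M,N\in\sC^\theta$ and $\theta(\wt M)>0$.

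The condition is clearly sufficient.
Conversely, take a prefix $\beta$ maximizing $\theta$ and a simple submodule $M\boxtimes N\subset L_\beta$, so that $M\circ N$ surjects onto $L$.
Suppose that $\theta(\alpha_i)>0$.
No word of $M$ begins with $i$, because no word of $L$ does.
No word of $N$ begins with $i$, because $\beta+\alpha_i$ is not a prefix.
If $\theta(\alpha_i)<0$, argue in the same way with the ends of words and $\beta-\alpha_i$.
This proves the claim.

Put $\theta'=\theta\circ s_i$.
Theorem~\ref{thm:reflection}(1) gives $\sC^\theta\simeq\sC^{\theta'}$, and by the claim this matches semicuspidal simple modules.
A module is semicuspidal if and only if its simple subquotients are.
Hence $C^\theta(\alpha)$ is Morita equivalent to $C^{\theta'}(s_i\alpha)$, where the latter is zero if $s_i\alpha\not\geq0$.
By Theorem~\ref{thm:reflection}(2), the equivalence preserves $\Ext$-groups computed over the full KLR algebras.
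Moreover, $s_i$ matches the roots in $\ker\theta$ with the roots in $\ker\theta'$, since $\alpha_i$ is in neither set.
As $s_i\alpha<\alpha$, we conclude by induction.

\emph{Case 2: $\theta(\alpha_i)=0$.}
Choose a linear form $\zeta$ with $\zeta(\alpha)=0\neq\zeta(\alpha_i)$.
Let $\Phi$ be the set of all nonzero vectors $\leq\alpha$, so that \eqref{eq:F} is trivial.
Order it by decreasing slope $(\theta+\epsilon\zeta)/|\cdot|$, taking $\theta_j=\theta+\epsilon\zeta-\mu_j|\cdot|$ for the slopes $\mu_1>\dots>\mu_m$.
For small $\epsilon>0$, the sign of $\theta$ is constant on each class $\Phi_j$ and weakly decreases with $j$.

The proposition holds for every factor $C^{\theta_j}(\pi^j)$, by induction if $\pi^j<\alpha$ and by Case~1 if $\pi^j=\alpha$.
So Lemma~\ref{lem:gluing} applies, by Proposition~\ref{prop:convex}.
The tuples $\pi$ with some $\theta(\pi^j)>0$ form an initial segment of $\KP(\alpha)$, and their idempotents vanish in $C^\theta(\alpha)$.
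Let $J$ be the ideal they generate.
For the other tuples all $\theta(\pi^j)$ are zero, and then $\theta\leq0$ on the prefixes of $\Delta_\pi$.
So $W(\alpha)/J$ is semicuspidal, and it equals $C^\theta(\alpha)$.
All assertions follow from Lemma~\ref{lem:gluing}, after sorting a multiset of roots by slope.
\end{proof}

\subsection{Filtration by distance}
A representation of $\tG$ is an $\bbR$-graded representation of $\Gamma$ in which $h$ has degree $\kappa_h$.
We recall two facts about forgetting the grading; compare \cite{GG}.
First, an indecomposable representation stays indecomposable, because a finite-dimensional $\bbR$-graded algebra with local degree zero part is local.
Second, two indecomposables become isomorphic only if they differ by a shift of grading, because some homogeneous component of an isomorphism must be invertible.

In particular, the image $\bar\rho$ of a root $\rho$ of $\tG$ is a root of $\Gamma$.
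The group $\bbR$ acts on $\tG$ by translations.
Let $\sM(\alpha)$ be the set of multisets of translation classes of roots of $\tG$ whose images sum to $\alpha$.
It is finite, since roots have connected support.
Let $\sM^\theta(\alpha)$ consist of those multisets in which every member satisfies $\theta(\bar\rho)=0$.

\begin{thm}\label{thm:weighted}
Let $\alpha$ be $\kappa$-definite.
\begin{enumerate}
\item For every $\theta$ with $\theta(\alpha)=0$, the surjection $W(\alpha)\to C^\theta(\alpha)$ is homological and $C^\theta(\alpha)$ is polyhereditary.
Its layers are labelled by $\bfm\in\sM^\theta(\alpha)$, with polynomial algebras $\Lambda_\bfm$.
\item For every convex preorder, $W(\alpha)$ has a polyheredity chain containing the ideals $J_{\preceq\pi}$ generated by the $e_\sigma$, $\sigma\preceq\pi$.
We have $e_\pi(W(\alpha)/J_{\prec\pi})e_\pi=\bigotimes_jC^{\theta_j}(\pi^j)$, and the standard modules of $W(\alpha)$ are induced from those of these tensor products.
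\end{enumerate}
\end{thm}

\begin{proof}
Part (1), applied to all $\beta\leq\alpha$, gives both \eqref{eq:F} and condition (d) of Lemma~\ref{lem:gluing}.
So (2) follows from (1) and Proposition~\ref{prop:convex}.

To prove (1), fix $\tau>0$ and consider the $\fS$-invariant function
\[
f(\gamma)=\|\gamma\|^2-2\tau\langle\theta,\gamma\rangle,
\]
where $\|\cdot\|$ is the standard Euclidean norm.
It has a unique minimum point on the closure of each chamber.
We call these finitely many points \emph{critical}.
Define a linear form on dimension vectors of $\tG$ by $\xi(\alpha_{(i,u)})=\tau\theta(\alpha_i)-u$.
For any $\eta$, with the strands coloured according to $\tilde\alpha_\eta$, we have
\begin{equation}\label{eq:Taylor}
f(\eta+z)=f(\eta)-2\langle\xi,z\rangle+\|z\|^2.
\end{equation}
The chambers of $W_\eta$ are cones with apex $\eta$, stable under translation by $\bbR(1,\dots,1)$.
So for $\fc\subset U_\eta$, the point $\eta$ minimizes $f$ on $\bar\fc$ if and only if $\langle\xi,-\rangle$ is bounded above on the corresponding cone.
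By Lemma~\ref{lem:unbounded}, this means that $\xi(\tilde\alpha_\eta)=0$ and the cone is not noncuspidal for $\xi$.

Let $\eta_1,\dots,\eta_r$ represent the $\fS$-orbits of critical points, with $f(\eta_1)\leq\dots\leq f(\eta_r)$.
We apply Lemma~\ref{lem:gluing} to
\[
e_j=e_{\eta_j},\qquad A_j=W_{\eta_j},\qquad C_j=C^\xi(\tilde\alpha_{\eta_j}).
\]
Condition (a) is Lemma~\ref{lem:Mackey}, and (d) is Proposition~\ref{prop:forest} for $\tG$.

For (b), let $i\leq j$, $\eta_i\in\bar\fc$ and $v\in\fS$, and put $z=v\eta_i-\eta_j$.
If $z\neq0$, then $f(\eta_j+z)\leq f(\eta_j)$ and \eqref{eq:Taylor} give $\langle\xi,z\rangle>0$.
The point $\eta_j+z$ lies in the closure of the cone containing $v\fc$.
Hence this cone is noncuspidal, and $1_{\pr(v\fc)}C_j=0$.
In \eqref{eq:Mackey} there remains only the case $z=0$, where $i=j$ and $v$ is the trivial coset.

For (c), choose $\fc$ with $1_\fc L\neq0$ and $\min_{\bar\fc}f$ as small as possible.
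After applying $\fS$, this minimum is attained at some $\eta_j$.
On the chambers of $U_{\eta_j}$ with noncuspidal cones, $f$ takes smaller values, so their idempotents kill $L$.
Thus $e_jL$ is a nonzero $C_j$-module.

We obtain a polyheredity chain of $W(\alpha)$.
Its layers are labelled by the multisets of roots of $\tG$ in $\ker\xi$ whose sum lies over $\alpha$.
Every such multiset occurs: if its sum is $\tilde\alpha_\eta$, then $C^\xi(\tilde\alpha_\eta)\neq0$ by Proposition~\ref{prop:forest}, so $\eta$ is critical.
Each root $\rho$ has exactly one translate in $\ker\xi$, namely the one with mean position $\tau\theta(\bar\rho)/|\bar\rho|$.
So the layers are labelled by $\bfm\in\sM(\alpha)$, with polynomial algebras $\Lambda_\bfm$.

Now let $\tau\to\infty$.
A $\theta$-noncuspidal chamber contains a ray $\gamma+\bbR_{\geq0}v$ with $\langle\theta,v\rangle>0$.
Evaluating at $\gamma+\epsilon\tau v$ for a small fixed $\epsilon$, we see that the infimum of $f$ on this chamber is at most $-c\tau^2+O(\tau)$ with $c>0$.
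On the other chambers $f\geq-O(\tau)$, by Lemma~\ref{lem:unbounded}.
Hence for large $\tau$ we have $C^\theta(\alpha)=W(\alpha)/J_l$, where $l$ is the number of $j$ with $f(\eta_j)<-\tau^{3/2}$.
This quotient is homological and polyhereditary by Lemma~\ref{lem:gluing}.

It remains to identify its layers.
The critical point of $\bfm$ is $\eta=\tau\mu+O(1)$, where $\mu_a=\theta(\bar\rho)/|\bar\rho|$ for the strands $a$ of each member $\rho$.
Since $\langle\theta,\mu\rangle=\|\mu\|^2$, we get $f(\eta)=-\tau^2\|\mu\|^2+O(\tau)$.
So for large $\tau$ the layer $\bfm$ survives exactly when $\mu=0$, that is, when $\bfm\in\sM^\theta(\alpha)$.
\end{proof}

\begin{expl}
Take an oriented cycle with all weights equal to $1$.
Add a vertex $\infty$ and any number of arrows from $\infty$ to the cycle, with weights distinct modulo $\bbZ$.
Then every $\alpha$ with $n_\infty\leq1$ is $\kappa$-definite.
Indeed, a dimension vector of $\tG$ with image $\leq\alpha$ is supported on disjoint infinite lines and at most one vertex over $\infty$, joined to each line by at most one arrow.
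On a line, $(b,b)=\sum_u(b_u-b_{u+1})^2\geq2\max_ub_u$, and positivity follows.
So the steadied quotients of these higher level algebras are polyhereditary for every stability parameter.
\end{expl}

\section{Stratification of quiver Schur algebras}\label{sec:Schur}

From now on $\kappa_h=1$ for all $h$.
We call $\alpha$ \emph{nil-finite} if $G$ has finitely many orbits on $\cN_\alpha$.
By adding semisimple summands, we see that this property passes to all $\beta\leq\alpha$.

\subsection{Nilpotent orbits}
The next lemma uses the tangent space argument of Richardson and Vinberg.

\begin{lem}\label{lem:gradable}
If $\alpha$ is nil-finite, then it is $\kappa$-definite, and forgetting the grading gives a bijection $\sM(\alpha)\to\cN_\alpha/G$.
\end{lem}

\begin{proof}
Let $\tilde\beta\neq0$ lie over $\beta\leq\alpha$.
Its representation space $\widetilde E$ is the degree one part of the representation space of $\beta$, and it lies in $\cN_\beta$.
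Its Lie algebra $\tilde{\mathfrak g}$ is the degree zero part of the Lie algebra $\mathfrak g$ for $\beta$.
Some orbit meets $\widetilde E$ in a dense open subset, and for $x$ in this subset $\widetilde E\subset[\mathfrak g,x]$.
Taking degree one parts gives $\widetilde E=[\tilde{\mathfrak g},x]$.
Scalars act trivially, so $(\tilde\beta,\tilde\beta)>0$.

The map $\sM(\alpha)\to\cN_\alpha/G$ is now well defined by Kac's theorem, and injective by the facts recalled before Theorem~\ref{thm:weighted}.
Let $x\in\cN_\alpha$.
Scaling by the connected group $\bbC^*$ preserves each of the finitely many orbits, so $x=[u,x]$ for some $u\in\operatorname{Lie}G$.
Grade $V$ by the real parts of the generalized eigenvalues of $u$.
Then $x$ has degree one, which proves surjectivity.
\end{proof}

For the Jordan quiver, the following construction is that of Achar and Henderson \cite{AH}.

\begin{lem}\label{lem:cycle}
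Let $\Gamma$ be an oriented cycle of length $\ell\geq1$, possibly with one further vertex $\infty$ joined to it by a single arrow, and let $n_\infty=1$ in that case.
Then every orbit closure in $\cN_\alpha$ is the support of a flag sheaf.
\end{lem}

\begin{proof}
Dualizing if necessary, assume that the extra arrow starts at $\infty$.
A nilpotent representation consists of a $\bbZ/\ell$-graded space $M$, a nilpotent operator $y$ of degree one, and a vector $v\in M_0$.
We take $v=0$ if there is no extra vertex.
Let $Z\subset\End(M)$ be the centralizer of $y$.
For $r\geq0$ put
\[
F^0=Zv,\qquad F^r=y^rF^0,\qquad F^{-r}=(y^r)^{-1}F^0.
\]
This is a decreasing filtration by $Z$-stable $\bbZ/\ell$-graded subspaces.
Let $\mathfrak p\subset\End(M)$ be its stabilizer, with nilradical $\mathfrak n$.

Decompose $M$ into Jordan blocks $M^{(k)}$.
The projections lie in $Z$, so $F^0=\bigoplus_ky^{\nu_k}M^{(k)}$ with $0\leq\nu_k\leq\dim M^{(k)}$.
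Define an auxiliary $\bbZ$-grading by giving $y$ degree one and a generator of $M^{(k)}$ degree $-\nu_k$.
Then $F^r=M_{\geq r}$ for all $r$.
Since $Z\subset\mathfrak p$, the operator $\operatorname{ad}y$ is injective in negative degrees.
By duality under the trace form, $[\mathfrak p,y]=\mathfrak n$.
Together with $Zv=F^0$, this shows that $u\mapsto([u,y],uv)$ maps $\mathfrak p$ onto $\mathfrak n\oplus F^0$.

Now consider the flag
\[
\dots\subset F^1\subset F^0\subset F^0\oplus V_\infty\subset F^{-1}\oplus V_\infty\subset\cdots.
\]
Restrict the surjection above to the part of $\mathfrak p$ of degree $0\in\bbZ/\ell$.
It shows that the orbit of $(y,v)$ under the stabilizer of the flag is open in the space of representations which strictly preserve the flag.
So the flag sheaf of this type has support $\overline{G(y,v)}$.
\end{proof}

\subsection{Morita equivalence}
A \emph{Schur chamber} is a chamber $\fc$ whose closure contains a point $\eta\in(2\bbZ)^\Omega$.
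No arrow wall passes through $\eta$.
The level sets of $\eta$, in decreasing order, define a composition $\ub$, and $G\times^{B_\fc}E_\fc\to\widetilde F_\ub$ is an iterated projective bundle.
So $\cL_\fc$ is a sum of shifts of $\cL_\ub$, and all compositions arise in this way.
Let $e_\Sch$ be the sum of the idempotents of Schur chambers.
By Theorem~\ref{thm:Webster}(2), $A(\alpha)$ is Morita equivalent to $e_\Sch W(\alpha)e_\Sch$.
Note that under $W_\pi\subset W(\alpha)$, a tuple of Schur chambers becomes a Schur chamber of the concatenated type.

\begin{thm}\label{thm:Morita}
If $\alpha$ is nil-finite, then $W(\alpha)e_\Sch W(\alpha)=W(\alpha)$.
Hence $A(\alpha)$ and $W(\alpha)$ are Morita equivalent.
\end{thm}

\begin{proof}
Take a counterexample $(\Gamma,\alpha)$ with $|\alpha|$ minimal, and a simple module $L$ with $e_\Sch L=0$.
Then $|\alpha|\geq2$, and $L$ is finite-dimensional.
We may assume that all $n_i$ are positive.
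Call a vertex \emph{thin} if $n_i=1$.
A loop at a thin vertex gives no walls and vanishes on $\cN$, so we delete all such loops.

\emph{Step 1: $L$ has no prefixes other than $0$ and $\alpha$, and $\Gamma$ is connected.}
If $\beta$ were another prefix, then $e_\Sch\otimes e_\Sch$ would act nontrivially on $L_\beta$ by minimality.
This contradicts $e_\Sch L=0$.
If $\Gamma$ were disconnected, the restriction of $\alpha$ to a component would be such a prefix.

\emph{Step 2: no cut vertex is thin.}
Suppose that $\Gamma=\Gamma'\cup\Gamma''$, where the two subquivers share only a thin vertex and each has a further vertex.
Let $o$ be the strand at the common vertex.
Every wall comes from $\Gamma'$ or from $\Gamma''$.
Normalizing $\gamma_o=0$, we see that chambers are pairs of chambers, and that a pair of Schur chambers is a Schur chamber.
All generators are $\bbk[x_o]$-linear, so there is a unital homomorphism $W_{\Gamma'}\otimes W_{\Gamma''}\to W(\alpha)$.
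By minimality $e_\Sch\otimes e_\Sch$ generates the unit ideal of the source, a contradiction.

\emph{Step 3: the cycles of the underlying graph are oriented and pairwise disjoint.}
Here loops and pairs of parallel edges count as cycles.
A cycle which is not oriented supports infinitely many nilpotent representations of dimension one at each vertex.
So all cycles are oriented.
It follows that no two vertices are joined by three internally disjoint paths, since the three resulting cycles cannot all be oriented.

Hence two distinct cycles share at most one vertex $i$, and such an $i$ is a cut vertex or carries a loop.
In either case $n_i\geq2$.
Take dimension $2$ at $i$ and dimension $1$ at the other vertices of the two cycles.
Let the cycles act at $i$ by $y$ and $\lambda y$, where $y$ is nilpotent of rank one.
As $\lambda$ varies, we get infinitely many nilpotent representations, a contradiction.

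\emph{Step 4: $(\alpha,\alpha_i)\leq0$ for all $i$.}
This is an analogue of an inequality for cuspidal functions in \cite{SV}.
It is automatic if $i$ carries a loop, so assume that it does not.
Choose a generic point of a chamber $\fc$ with $1_\fc L\neq0$, and freeze all strands whose colour is not $i$.
A strand of colour $i$ then meets an arrow wall at $d=2n_i-(\alpha,\alpha_i)$ points of $\bbR$.
These points are distinct, because by Step~3 no two arrows have the same source and target.

Record a position of the moving strands by a word with $n_i$ letters $X$ for the strands and $d$ letters $Y$ for these points.
The word determines a chamber $\fd$ up to $\fS$.
So $\dim1_\fd L$ defines a nonzero linear functional $\chi$ on the span of such words.
By Step~1, $\chi$ vanishes on words which begin or end with $X$.

When two moving strands meet at one of the $d$ points, the local subalgebra is Morita equivalent to the KLR algebra $R(2\alpha_1+\alpha_2)$ of type $A_2$, tensored with a polynomial algebra.
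The Serre relation \cite[Prop.~2.13]{KL} therefore shows that $\chi$ factors through
\[
\mathcal U=\bbQ\langle X,Y\rangle/(X^2Y-2XYX+YX^2).
\]
Since $[X,[X,Y]]=0$, the part of $\mathcal U/\mathcal UX$ of degree $d$ in $Y$ is spanned by products of $d$ factors $Y$ or $[X,Y]$.
It is thus a quotient of $(\bbQ^2)^{\otimes d}$, and left multiplication by $X$ comes from the lowering operator of $\mathfrak{sl}_2$.
Our words lie in weight $d-2n_i$.
The lowering operator maps onto every space of negative weight, and $\chi$ vanishes on its image.
Hence $d-2n_i\geq0$.

\emph{Step 5: $\Gamma$ is as in Lemma~\ref{lem:cycle}.}
For each cycle $c$, let $m_c$ be the minimum of $n_i$ on $c$.
By Step~3, a representation is nilpotent if and only if each cycle acts nilpotently at a vertex where this minimum is attained.
This imposes $\sum_cm_c$ equations.
There are finitely many orbits and scalars act trivially, so
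\[
\dim E-\sum\nolimits_cm_c\leq\dim\cN\leq\dim G-1.
\]
Put $a_c=-\sum_{i\in c}(\alpha,\alpha_i)$.
This is the sum, over all edges joining $c$ to its complement, of the dimension at the outer endpoint.
By Step~4,
\[
\sum\nolimits_cm_ca_c\leq-\sum\nolimits_in_i(\alpha,\alpha_i)=2(\dim E-\dim G)\leq2\sum\nolimits_cm_c-2.
\]
So there is a cycle with $a_c\leq1$.
If $a_c=0$, then $\Gamma=c$.
If $a_c=1$, then a single edge leaves $c$, and it leads to a thin vertex.
This vertex has no loop and is not a cut vertex, so $\Gamma$ has no other vertices or arrows.

\emph{Step 6.}
By Lemma~\ref{lem:cycle}, every nilpotent orbit closure is the support of an indecomposable summand of $\cL$.
So $A(\alpha)$ has at least $|\cN/G|$ simple modules up to shift.
By Lemma~\ref{lem:gradable} and Theorem~\ref{thm:weighted}(1) for $\theta=0$, the algebra $W(\alpha)$ has exactly $|\cN/G|$.
Thus $e_\Sch$ kills no simple module, a contradiction.
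\end{proof}

\begin{thm}\label{thm:Schur}
Let $\alpha$ be nil-finite.
Then $A(\alpha)$ is polyhereditary compatibly with every convex preorder, and every $\CA^\theta(\alpha)$ is polyhereditary.
The layers of $\CA^\theta(\alpha)$ are labelled by the nilpotent representations $M$ of dimension $\alpha$ all of whose indecomposable summands have dimension in $\ker\theta$.
The layer of $M$ has polynomial algebra isomorphic to $H^*_{\Aut M}(\mathrm{pt},\bbk)$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:Morita} to $\alpha$ and to all smaller vectors.
For any tuple $\pi$, the tuples of Schur chambers generate the unit ideal of $W_\pi$.
So under the Morita equivalence, $W(\alpha)e_\pi$ and $A(\alpha)e_\pi$ have the same indecomposable summands up to shift.
The equivalence therefore matches the ideals $J_{\preceq\pi}$ and the algebras in Definition~\ref{def:compatible}.
Taking $\pi=(\beta,\alpha-\beta)$, it also matches $C^\theta(\alpha)$ with $\CA^\theta(\alpha)$.
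Now use Theorem~\ref{thm:weighted} and Lemma~\ref{lem:gradable}.
If $M$ corresponds to $\bfm$, then $\Aut M$ has reductive quotient $\prod_\rho GL_{m_\rho}$, so $H^*_{\Aut M}(\mathrm{pt})\simeq\Lambda_\bfm$.
\end{proof}

\subsection{The converse}
Let $\Gamma$ and $\alpha$ be arbitrary.
Let $\sD$ be the bounded $G$-equivariant constructible derived category of $\cN$, whose objects we extend by zero to $E$.
Let $\sT\subset\sD$ be the thick subcategory generated by flag sheaves.

\begin{lem}\label{lem:constant}
The constant sheaf $\bbk_\cN$ lies in $\sT$.
\end{lem}

\begin{proof}
We use induction on $|\alpha|$, the case $\alpha=0$ being trivial.
For $0\neq\beta\leq\alpha$, let $Y_\beta$ be the variety of pairs $(x,V')$, where $x\in\cN$ and $V'\subset V$ is a graded subspace of dimension $\beta$ killed by $x$.
Let $p_\beta:Y_\beta\to\cN$ be the projection.
Pull back from $[\cN_{\alpha-\beta}/G_{\alpha-\beta}]$ along $(x,V')\mapsto V/V'$, and then apply $p_{\beta*}$.
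This triangulated functor sends flag sheaves to shifts of flag sheaves.
By induction, $p_{\beta*}\bbk\in\sT$.

Stratify $\cN$ by the dimension $\beta'\neq0$ of the socle, with inclusions $j_{\beta'}$.
Over the stratum $\beta'$, the map $p_\beta$ is a product of Grassmann bundles.
So $j_{\beta'}^*p_{\beta*}\bbk$ is a sum of shifts of the constant sheaf.
It vanishes unless $\beta'\geq\beta$, and it is $\bbk$ for $\beta'=\beta$.
By descending induction on $\beta$, all $j_{\beta!}\bbk$ lie in $\sT$.
Hence so does $\bbk_\cN$.
\end{proof}

\begin{prop}\label{prop:perp}
If $\cF\in\sD$ and $\Ext_G^*(\cF,\cL)=0$, then $\Ext_G^*(\cL,\cF)=0$.
\end{prop}

\begin{proof}
View $\gamma\in\bbZ^\Omega$ as a cocharacter of $G$.
Let $P_\gamma$ be its parabolic subgroup, and write $E^{\gamma>0}$, $E^{\gamma=0}$, and so on, for sums of its weight spaces.
Up to shift, the flag sheaves are the direct images $\cL_\gamma$ of $\bbk$ along $G\times^{P_\gamma}E^{\gamma>0}\to E$.
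By adjunction, again up to shift,
\[
\Ext_G^*(\cF,\cL_\gamma)=\Ext^*_{P_\gamma}\bigl(R\Gamma_c(E^{\gamma>0},\cF),\bbk\bigr),\qquad
\Ext_G^*(\cL_\gamma,\cF)=H^*_{P_\gamma}(E^{\gamma>0},\iota^!\cF),
\]
where $\iota$ denotes the inclusion into $E$.
Since $P_\gamma$ is connected, $\bbk$ generates the equivariant derived category of a point.
So our assumption says that
\begin{equation}\label{eq:vanishing}
R\Gamma_c(E^{\gamma>0},\cF)=0\quad\text{for all }\gamma.
\end{equation}

We first show that \eqref{eq:vanishing} implies $i_0^!\cF=0$, where $i_0$ denotes the inclusion of the origin.
The cocharacter $\gamma$ contracts $E^{\gamma>0}$, so the contraction principle gives
\[
i_0^!(\cF|_{E^{\gamma>0}})=R\Gamma_c(E^{\gamma>0},\cF)=0.
\]
By equivariance, the pullback of $\cF$ to $G\times^{P_\gamma}E^{\gamma>0}$ has zero $!$-restriction to the zero section.
The zero section is the fibre over $0\in E$.
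So the projection formula and base change give $i_0^!(\cF\otimes\cL_\gamma)=0$.
It follows that $i_0^!(\cF\otimes\cG)=0$ for all $\cG\in\sT$, and by Lemma~\ref{lem:constant} we may take $\cG=\bbk_\cN$.

Now fix $\gamma$.
Let $q_+:E^{\gamma\geq0}\to E^{\gamma=0}$ and $q_-:E^{\gamma\leq0}\to E^{\gamma=0}$ be the projections, and let $p_\pm$ be the inclusions of their sources into $E$.
Braden's theorem (\cite{Bra}; see \cite[\S 2.10]{Ach} for general coefficients) gives
\[
\cF':=q_{+!}p_+^*\cF\simeq q_{-*}p_-^!\cF.
\]
The space $E^{\gamma=0}$ is a representation space for a disjoint union of copies of $\Gamma$, and $\cF'$ is an equivariant complex supported on its nilpotent locus.
It satisfies \eqref{eq:vanishing}, because $q_+^{-1}\bigl((E^{\gamma=0})^{\gamma'>0}\bigr)=E^{N\gamma+\gamma'>0}$ for $N\gg0$.
The previous paragraph, applied to this quiver, gives
\[
0=i_0^!\cF'=i_0^!q_{-*}p_-^!\cF=R\Gamma(E^{\gamma<0},\iota^!\cF).
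\]
Hence $\Ext_G^*(\cL_{-\gamma},\cF)=0$ for all $\gamma$.
\end{proof}

\begin{thm}\label{thm:converse}
If $A(\alpha)$ has finite global dimension, then $\alpha$ is nil-finite.
\end{thm}

\begin{proof}
For $\cF\in\sD$, the $A(\alpha)$-module $M(\cF)=\Ext^*_G(\cF,\cL)$ is finitely generated, since it is so over $H_G^*(\mathrm{pt})$.
Homogeneous generators define a map from $\cF$ to a sum of shifts of $\cL$.
Applying $M$ to its cone gives a syzygy of $M(\cF)$, up to shift.
After finitely many steps we reach an object $\cG$ with $M(\cG)$ projective.
Then $\cG$ has a map to an object of $\add\cL$ which $M$ takes to an isomorphism.
By the octahedral axiom we obtain a triangle
\[
\cF'\to\cF\to\cF''\to\cF'[1],\qquad M(\cF')=0,\quad\cF''\in\sT.
\]
The last map vanishes by Proposition~\ref{prop:perp}, so $\cF\simeq\cF'\oplus\cF''$.

Take $\cF=\bbk_{\overline O}$ for a nilpotent orbit $O$.
It is indecomposable, because $\overline O$ is connected.
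Since $0\in\overline O$, it has a nonzero map to the flag sheaf $\bbk_{\{0\}}$.
Therefore $\cF\simeq\cF''\in\sT$.
But there are finitely many flag sheaves, so all objects of $\sT$ are constructible for a single finite stratification with connected strata.
Every $\overline O$ is a union of these strata, so there are finitely many orbits.
\end{proof}

In Theorem~\ref{thm:B}, the implication (2)$\Rightarrow$(3) follows by taking the preorder with one class, and (3)$\Rightarrow$(4) holds for every polyhereditary algebra.
Together with Theorems~\ref{thm:Schur} and~\ref{thm:converse}, this completes its proof.

\begin{cor}
Let $\Gamma$ be connected.
All the algebras $A(\alpha)$ are polyhereditary if and only if $\Gamma$ is a Dynkin quiver or an oriented cycle.
\end{cor}

\begin{proof}
For quivers without oriented cycles, this is Theorem~\ref{thm:B} and Gabriel's theorem.
For an oriented cycle, all dimension vectors are nil-finite.
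Otherwise $\Gamma$ has an oriented cycle and a further arrow touching it.
Then $\tG$ contains an infinite line with further arrows at infinitely many of its vertices, and hence a subgraph of type $\widetilde A$ or $\widetilde D$.
The null root of this subgraph is not definite, so its image is not nil-finite by Lemma~\ref{lem:gradable}.
\end{proof}

\section{Semicuspidal quotients for cyclic quivers}\label{sec:cyclic}

Let $\Gamma$ be the cyclic quiver of length $\ell\geq2$, with null root $\delta$.
Fix a convex order on the positive roots of $\widehat{\mathfrak{sl}}_\ell$.
Its classes are the individual real roots and the set of multiples of $\delta$.
For $\beta\in\bbZ_{\geq0}\Phi_j$, write $\CA(\beta)=\CA^{\theta_j}(\beta)$.

Let $1_\KLR\in A(\alpha)$ be the sum of the idempotents of full flag types, so that $R(\alpha)=1_\KLR A(\alpha)1_\KLR$.
Let $\CA_0(\beta)$ be the semicuspidal quotient of $R(\beta)$ from \cite{McN1,KM}.
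It is obtained by killing every word for which some initial segment is not a sum of roots in $\Phi_j\cup\dots\cup\Phi_m$, or some final segment is not a sum of roots in $\Phi_1\cup\dots\cup\Phi_j$.
The \emph{PBW chain} of $R(\alpha)$ consists of the ideals generated by the $e_\sigma1_\KLR$, $\sigma\preceq\pi$.

\begin{thm}\label{thm:cyclic}
Over any field, the following hold.
\begin{enumerate}
\item $A(\alpha)$ is polyhereditary compatibly with the given convex order.
\item For a real root $\beta$, the algebra $\CA(n\beta)$ is Morita equivalent to $\Lambda_n$.
The algebra $\CA(n\delta)$ is polyhereditary, with layers labelled by $\ell$-multipartitions of $n$.
If the $i$-th component of a multipartition has $m_{i,r}$ parts equal to $r$, then its polynomial algebra is $\bigotimes_{i,r}\Lambda_{m_{i,r}}$.
\item The ideals $1_\KLR J_{\preceq\pi}1_\KLR$ form the PBW chain of $R(\alpha)$, and $1_\KLR\CA(\beta)1_\KLR=\CA_0(\beta)$ for every multiple $\beta$ of a root.
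\end{enumerate}
\end{thm}

\begin{proof}
An indecomposable nilpotent representation of $\Gamma$ is determined by its socle and its length.
There is one for each real root, and there are $\ell$ for each $r\delta$.
So (1) and (2) follow from Theorem~\ref{thm:Schur}.

For (3), call a chamber a \emph{KLR chamber} if it contains a point whose coordinates are at mutual distance greater than $1$.
These chambers correspond to full flag types.
Let $\pi$ be any tuple with sum $\alpha$, and let $\fc,\fd$ be KLR chambers.
Then every $\pr(v\fc)\subset U_\pi$ is the KLR chamber of a concatenation of words of weights $\pi^1,\dots,\pi^m$.
By Lemma~\ref{lem:Mackey},
\[
1_\fc W(\alpha)e_\pi W(\alpha)1_\fd=\sum\nolimits_v1_\fc W(\alpha)1_{\pr(v\fc)}W(\alpha)1_\fd.
\]
Hence $1_\KLR A(\alpha)e_\pi A(\alpha)1_\KLR$ is the ideal of $R(\alpha)$ generated by $e_\pi1_\KLR$.
This proves the first assertion.

It also shows that $1_\KLR\CA(\beta)1_\KLR$ is the quotient of $R(\beta)$ by the words having an initial segment with $\theta_j>0$.
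All such words vanish in $\CA_0(\beta)$.
Conversely, consider a word which survives in $\CA(\beta)$.
Its initial segments are sums of roots in $\Phi_j\cup\dots\cup\Phi_m$, by ($\dagger$) in the proof of Proposition~\ref{prop:convex}.
The same argument, using final segments of minimal slope, shows that its final segments are sums of roots in $\Phi_1\cup\dots\cup\Phi_j$.
So the two quotients agree.
\end{proof}

\begin{rmk}
For $\ell=2$ and $\alpha=2\delta$ we obtain ten layers, five of them semicuspidal, in agreement with the example in \cite[\S 5.1]{MM}.
Theorem~\ref{thm:cyclic} has no analogue for quiver Schur algebras in types $\widetilde D$ and $\widetilde E$.
By Theorem~\ref{thm:converse}, in these types $A(\alpha)$ has infinite global dimension for every orientation and every $\alpha\geq\delta$.
\end{rmk}

\end{document}
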